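\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=black]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{algo}{Algorithm}
\newtheorem{remark}{Remark}

\newcommand{\PR}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\pto}{\xrightarrow{\PR}}
\newcommand{\dto}{\xrightarrow{d}}
\newcommand{\uto}{\xrightarrow{\mathrm{ucp}}}
\newcommand{\OP}{O_{\PR}}
\newcommand{\oP}{o_{\PR}}
\newcommand{\CM}{\mathrm{CM}_n(\boldsymbol{d})}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\SP}{\mathrm{SP}}
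\newcommand{\Uz}{\mathbb{U}^0_{\downarrow}}
\newcommand{\dU}{\mathrm{d}_{\mathbb{U}}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title[Critical heavy-tailed configuration models]{A short proof of the scaling limit for critical heavy-tailed configuration models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Critical configuration model, heavy-tailed degrees, thinned L\'evy process, surplus edges, coupling}

\begin{abstract}
Dhara, van der Hofstad, van Leeuwaarden and Sen showed that the rescaled component sizes of a critical configuration model with degree exponent $\tau\in(3,4)$ converge to the excursion lengths of a thinned L\'evy process. The convergence is joint with the surplus edges, and it survives conditioning on simplicity. We give a short proof of these results, under the same assumptions and in the same topologies. The graph is built from the exponential clocks and the Poisson process that define the limit, so that the convergence takes place in probability. The main tools are Doob's inequality, optional stopping and a first-moment count of paths. We use neither the Skorohod topology nor any previously known property of the limiting process.
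\end{abstract}

\maketitle

\section{Introduction}

Close to the point where a giant component appears, the largest components of a random graph have comparable sizes, which remain random after rescaling. For the Erd\H{o}s--R\'enyi graph, Aldous \cite{A97} identified their limit as the excursion lengths of a Brownian motion with parabolic drift. The configuration model behaves in the same way when the degrees have a finite third moment \cite{R12,Jo14,DHLS17}. For power-law degrees with exponent $\tau\in(3,4)$, the vertices of highest degree stay visible in the limit, and Brownian motion gives way to a jump process found by Aldous and Limic \cite{AL98}. This was proved for rank-one inhomogeneous random graphs in \cite{BHL12}, and for the configuration model by Dhara, van der Hofstad, van Leeuwaarden and Sen \cite{DHLS20}. Joseph \cite{Jo14} had earlier treated i.i.d.\ degrees, with a different description of the limit.

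\smallskip
\noindent{\bf Our main contribution.}
We give a short proof of the main theorem of \cite{DHLS20} and of its extensions to surplus edges and to simple graphs (Theorems 1--3 there). It rests on three observations.
\begin{enumerate}[(1)]
\item The configuration model can be explored so that the vertices are found at \emph{independent} exponential times, and the surplus edges come from a time-changed Poisson process. Both sources of randomness can be shared with the limit.
\item Without its $K$ largest jumps, the limiting process is a supermartingale with negative drift. Optional stopping then gives the regularity needed to match components with excursions.
\item One count of paths that avoid the $K$ vertices of highest degree controls both the sizes and the surplus edges of the remaining components.
\end{enumerate}
Beyond textbook probability, the only result that we quote is the classical formula for the probability that a configuration model is simple. It is needed only in Section~\ref{sec:simple}. The results of \cite{DHLS20} on vertex weights and on percolation are not treated here.

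\subsection{The model}
Let $d_1\geq\dots\geq d_n$ be non-negative integers, depending on $n$, whose sum $\ell_n$ is even. Give $d_i$ half-edges to vertex $i\in[n]=\{1,\dots,n\}$. The configuration model $\CM$ of \cite{B80} is the multigraph whose edges are the pairs of a uniform perfect matching of the half-edges. Given that it is simple, it is a uniform simple graph with these degrees.

A component $\sC$ has $|\sC|$ vertices and $|\sC|-1+\SP(\sC)$ edges, and $\SP(\sC)$ is called its surplus. We write $\sC(i)$ for the component containing vertex $i$, and $\sC_{(k)}$ for the $k$-th largest component. Ties are broken by decreasing surplus and then arbitrarily.

\subsection{Definition and notation}
Let $\ell^p_\downarrow$ be the set of non-negative, non-increasing sequences in $\ell^p$, with the $\ell^p$ distance. Finite sequences are padded with zeros. Following \cite{BBW14}, let $\Uz$ be the set of sequences $(x_k,y_k)_{k\geq1}$ with $(x_k)\in\ell^2_\downarrow$, $y_k\in\{0,1,\dots\}$ and $\sum_k x_ky_k<\infty$, such that $y_k=0$ if $x_k=0$, and $y_k\geq y_{k+1}$ if $x_k=x_{k+1}$. Its metric is
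\[
\dU\big((x_k,y_k)_k,(x'_k,y'_k)_k\big)=\Big(\sum_k(x_k-x_k')^2\Big)^{1/2}+\sum_k|x_ky_k-x_k'y_k'|.
\]
An event holds with high probability (w.h.p.)\ if its probability tends to one. The symbols $\OP$ and $\oP$ have their usual meaning. For processes, $X_n\uto X$ means that $\sup_{t\leq T}|X_n(t)-X(t)|\pto0$ for every $T>0$.

Fix $\boldsymbol\theta\in\ell^3_\downarrow\setminus\ell^2_\downarrow$, $\mu\in(0,\infty)$ and $\lambda\in\mathbb{R}$. Let $\xi_i$, $i\geq1$, be independent exponential variables with rates $q_i=\theta_i/\mu$. The \emph{thinned L\'evy process}, its running infimum and its reflection are
\begin{equation}\label{eq:S}
S(t)=\sum_{i\geq1}\theta_i\big(\ind{\xi_i\leq t}-q_it\big)+\lambda t,\qquad I(t)=\inf_{s\leq t}S(s),\qquad R=S-I.
\end{equation}
We check after Lemma~\ref{lem:max} that $S$ is a well-defined c\`adl\`ag process whose only jumps are those of size $\theta_i$ at $\xi_i$. In particular, $I$ is continuous. Put $S(0-)=0$. An \emph{excursion} is a non-empty bounded interval $\gamma=(l,r)$ such that
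\[
S(l-)=I(l)=I(r)=S(r-)\quad\text{and}\quad S>I(r)\text{ on }(l,r).
\]
Its length is $|\gamma|=r-l$, and $\gamma_k$ denotes the $k$-th longest excursion. That the excursions can be ranked will be part of the proof.

Let $\Pi$ be a unit-rate Poisson process independent of $(\xi_i)_{i\geq1}$, and put
\begin{equation}\label{eq:N}
\Lambda(t)=\frac1\mu\int_0^tR(s)\,\dif s,\qquad N(t)=\Pi(\Lambda(t)),\qquad N(\gamma)=N(r)-N(l).
\end{equation}
Thus, given $S$, the marks counted by $N$ form a Poisson process of intensity $R/\mu$.

\subsection{Main results for critical configuration models}
For $\tau\in(3,4)$ and a slowly varying function $L$, let
\[
a_n=n^{1/(\tau-1)}L(n),\qquad b_n=n/a_n=n^{(\tau-2)/(\tau-1)}/L(n),\qquad c_n=b_n/a_n.
\]
All three sequences tend to infinity. Our hypothesis is \cite[Assumption 1]{DHLS20}.

\begin{assumption}\label{ass}
The following hold as $n\to\infty$.
\begin{enumerate}[(i)]
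\item There is $\boldsymbol\theta\in\ell^3_\downarrow\setminus\ell^2_\downarrow$ such that $d_i/a_n\to\theta_i$ for each $i$.
\item The degree $D_n$ of a uniform vertex converges in distribution to some $D$, with $\E[D_n]\to\mu=\E[D]$ and $\E[D_n^2]\to\E[D^2]$. Moreover,
\[
\lim_{K\to\infty}\limsup_{n\to\infty}a_n^{-3}\sum_{i>K}d_i^3=0.
\]
\item The ratio $\nu_n=\ell_n^{-1}\sum_id_i(d_i-1)$ satisfies $c_n(\nu_n-1)\to\lambda\in\mathbb{R}$.
\item $\PR(D=1)>0$.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm:size}
Under Assumption~\ref{ass}, $\big(b_n^{-1}|\sC_{(k)}|\big)_{k\geq1}\dto(|\gamma_k|)_{k\geq1}$ in $\ell^2_\downarrow$.
\end{theorem}

\begin{theorem}\label{thm:surplus}
Let $\bZ_n=\big(b_n^{-1}|\sC_{(k)}|,\SP(\sC_{(k)})\big)_{k\geq1}$ and $\bZ=\big(|\gamma_k|,N(\gamma_k)\big)_{k\geq1}$. Under Assumption~\ref{ass}, $\bZ_n\dto\bZ$ in $\Uz$.
\end{theorem}

\begin{theorem}\label{thm:simple}
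Both limits remain valid under $\PR(\,\cdot\mid\CM\text{ is simple})$.
\end{theorem}

\begin{remark}
In \cite[(1.8)]{DHLS20}, the intensity of $N$ is printed as $R$. The intensity obtained in the proof of \cite[Lemma 16]{DHLS20} is $R/\mu$, and this is the correct one. We have therefore included the factor $1/\mu$ in \eqref{eq:N}.
\end{remark}

\section{Discussion}

\noindent{\bf Comparison with the original proof.}
The exploration in \cite{DHLS20} runs in discrete time, as do those in the later works \cite{DHL21,C24a,C24b} on related models. The events that different vertices have been found are then dependent, and the surplus edges cannot be added after the walk has been sampled. For this reason, \cite[Lemma 16]{DHLS20} obtains their joint limit by expanding the probabilities of individual sample paths. In our construction it follows from a maximal inequality for independent summands.

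To pass from the walk to its excursions, \cite[Lemmas 13--15]{DHLS20} show that large components are found early, and that excursion lengths are Skorohod-continuous at suitably regular paths. The regularity of $S$ is taken from \cite[Proposition 14]{AL98} and from the fluctuation theory of L\'evy processes. Lemma~\ref{lem:path} and Proposition~\ref{prop:hubs} replace all of this. Likewise, the first-moment bound of Lemma~\ref{lem:cycles} replaces the dyadic estimates of \cite[Proposition 19 and Appendix B]{DHLS20}, and a coin-tossing argument replaces the Fourier analysis of \cite[Appendix C]{DHLS20}.

\smallskip
\noindent{\bf Earlier ideas used here.}
The encoding of components by excursions is due to Aldous \cite{A97}. Exponential clocks are a standard way to produce a size-biased order \cite{A97,AL98,Jo14,L19}. Algorithm~\ref{algo} is a variant of the continuous-time exploration of Janson and Luczak \cite{JL09}, which was used in the barely supercritical regime in \cite{HJL19}. We let the first vertex of each component wait for its own clock as well, and we drive the surplus edges by a random time change as in \cite[Chapter 6]{EK86}.

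Labelling clusters by their high-degree vertices, and removing these vertices to reach a subcritical graph, are ideas from \cite{BHL12} and \cite[Lemma 12]{DHLS20}. The path count is Janson's \cite[Lemma 5.1]{J10}, and similar counts of subgraphs with cycles appear in \cite{HM12}. The reduction of Lemma~\ref{lem:ties} to the absence of atoms follows \cite[Fact 1]{DHLS20}. The absence of atoms is itself a case of a theorem of L\'evy \cite{Le31}. In Section~\ref{sec:simple} we condition on part of the graph, as in \cite[Section 7]{DHLS20}, but we do not have to estimate the loops and multiple edges in that part.

Two other approaches are related. Corujo and Limic \cite{CL23} simplified the proof of the Erd\H{o}s--R\'enyi analogue of Theorem~\ref{thm:surplus}. Conchon-Kerjan and Goldschmidt \cite{CG23} handled i.i.d.\ power-law degrees by a change of measure, and also obtained the metric structure of the components.

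\smallskip
\noindent{\bf Overview of the proofs.}
Section~\ref{sec:expl} couples the graph with the limit. In this coupling, the convergence in Theorems~\ref{thm:size} and~\ref{thm:surplus} holds in probability, as we show in Sections~\ref{sec:size} and~\ref{sec:U}. Section~\ref{sec:simple} deduces Theorem~\ref{thm:simple}. Assumption~\ref{ass} is in force throughout. Note that $\theta_i>0$, $\theta_i\to0$ and $\sum_i\theta_i=\infty$, and that
\[
\kappa_K:=\frac1\mu\sum_{i\leq K}\theta_i^2-\lambda\longrightarrow\infty\qquad\text{as }K\to\infty.
\]

\section{Convergence of the exploration process}\label{sec:expl}

For $i\in[n]$, let $\xi_i^n$ be exponential with rate $q_i^n=d_ib_n/\ell_n$, where $\xi_i^n=\infty$ if $d_i=0$. Couple $\xi_i^n$ maximally with $\xi_i$, using fresh independent randomness for each $i$. Then $\xi_1^n,\dots,\xi_n^n$ and $\Pi$ are independent. Since $q_i^n\to q_i$, the law of $\xi_i^n$ converges to that of $\xi_i$ in total variation, so
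\begin{equation}\label{eq:couple}
\PR(\xi_i^n=\xi_i)\to1\qquad\text{for each fixed }i.
\end{equation}

\begin{algo}[Exploration with independent clocks]\label{algo}
Vertex $i$ sleeps until time $\xi^n_i$ and is awake from then on. A half-edge is \emph{active} if it is unpaired and its vertex is awake. Let $A_n(t)$ be the number of active half-edges at time $t$, and put
\[
\Lambda_n(t)=\frac{b_n}{\ell_n}\int_0^t(A_n(s)-1)_+\,\dif s,\qquad N_n(t)=\Pi(\Lambda_n(t)).
\]
There are two kinds of event. In both, $e$ is the first half-edge, in some fixed order, that is active just before the event.
\begin{itemize}
\item[(S1)] Vertex $i$ wakes. If no half-edge was active, then $i$ starts a new component. Otherwise, $e$ is paired with a uniformly chosen half-edge of $i$.
\item[(S2)] $N_n$ jumps. Then $e$ is paired with a uniformly chosen other active half-edge.
\end{itemize}
\end{algo}

Since $A_n$ is constant between events, this defines the process recursively from one event to the next.

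\begin{lemma}\label{lem:law}
The multigraph produced by Algorithm~\ref{algo} has the law of $\CM$.
\end{lemma}

\begin{proof}
Condition on the history up to some event. By lack of memory, the residual clocks of the sleeping vertices and the residual gap of $\Pi$ are independent exponentials with their original rates. Suppose that $A\geq1$ half-edges are active. Then $e$ is joined to a sleeping vertex $i$ at rate $d_ib_n/\ell_n$, and to another active half-edge at rate $(A-1)b_n/\ell_n$. So every other unpaired half-edge becomes the partner of $e$ at the same rate $b_n/\ell_n$. If $A=0$, the next event only decides which half-edge is paired next. Hence the half-edges are paired one after another with uniform unpaired partners, which yields a uniform matching.
\end{proof}

Let $V_n(t)$ be the number of vertices awake at time $t$, and $J_n(t)$ the number of components started by time $t$. Apart from the vertices of degree zero, the components are explored during disjoint time intervals, outside which $A_n=0$. If $\sC$ is explored during $[l,r]$, then $A_n>0$ on $[l,r)$, $A_n(r)=0$, and $J_n$ is constant on $[l,r]$. The edges created by (S1) form a spanning tree of $\sC$, so
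\begin{equation}\label{eq:read}
|\sC|=V_n(r)-V_n(l)+1,\qquad \SP(\sC)=\Pi(\Lambda_n(r))-\Pi(\Lambda_n(l)).
\end{equation}

\begin{proposition}\label{prop:expl}
With $\mathrm{id}(t)=t$,
\[
b_n^{-1}V_n\uto\mathrm{id},\qquad a_n^{-1}A_n\uto R,\qquad 2a_n^{-1}J_n\uto-I,\qquad\Lambda_n\uto\Lambda.
\]
\end{proposition}

The proof uses one estimate.

\begin{lemma}\label{lem:max}
For finitely many independent exponential variables $\zeta_i$ with rates $p_i$, and real numbers $w_i$,
\[
\E\sup_{t\leq T}\Big|\sum_iw_i\big(\ind{\zeta_i\leq t}-p_it\big)\Big|\leq2\Big(T\sum_iw_i^2p_i\Big)^{1/2}+\frac{T^2}{2}\sum_i|w_i|p_i^2.
\]
\end{lemma}

\begin{proof}
Write $\ind{\zeta_i\leq t}-p_it=M_i(t)-p_i(t-\zeta_i)_+$, where $M_i(t)=\ind{\zeta_i\leq t}-p_i(t\wedge\zeta_i)$. The $M_i$ are independent centred martingales with $\E[M_i(T)^2]=\PR(\zeta_i\leq T)\leq p_iT$. Doob's $L^2$ inequality for $\sum_iw_iM_i$ gives the first term. The second comes from $\E(T-\zeta_i)_+=\int_0^T\PR(\zeta_i\leq s)\,\dif s\leq p_iT^2/2$.
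\end{proof}

Take $w_i=\theta_i$ and $\zeta_i=\xi_i$. Since $\sum_i\theta_i^3<\infty$, the series in \eqref{eq:S} converges in the norm $\E\sup_{t\leq T}|\cdot|$ for every $T$. A subsequence of its partial sums therefore converges locally uniformly almost surely. This gives the properties of $S$ stated after \eqref{eq:S}.

\begin{proof}[Proof of Proposition~\ref{prop:expl}]
Apply Lemma~\ref{lem:max} to the clocks $\xi_i^n$ with $w_i=1/b_n$. Here $\sum_iw_iq_i^n=1$ and $\sum_iw_i^2q_i^n=1/b_n$, while $\sum_iw_i(q_i^n)^2=b_n\sum_id_i^2/\ell_n^2=O(1/a_n)$. This proves the first limit.

Next let $Y_n(t)=\sum_i(d_i-2)\ind{\xi_i^n\leq t}$ and $w_i=(d_i-2)/a_n$. Then
\[
a_n^{-1}Y_n(t)=\sum_{i\in[n]}w_i\big(\ind{\xi_i^n\leq t}-q_i^nt\big)+c_n(\nu_n-1)t.
\]
By \eqref{eq:couple}, each summand converges ucp to the corresponding summand of \eqref{eq:S}. Since $|d_i-2|\leq d_i$ whenever $q_i^n>0$, both $\sum_{i>K}w_i^2q_i^n$ and $\sum_{i>K}|w_i|(q_i^n)^2$ are at most a constant times $a_n^{-3}\sum_{i>K}d_i^3$. By Lemma~\ref{lem:max} and Assumption~\ref{ass}(ii), the sum over $i>K$ is thus negligible as $n\to\infty$ and then $K\to\infty$. Hence $a_n^{-1}Y_n\uto S$.

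The first vertex $i$ of a component adds $d_i$ active half-edges, any other vertex $i$ adds $d_i-2$, and (S2) removes two. Therefore
\[
X_n:=Y_n-2N_n=A_n-2J_n.
\]
Now $A_n\geq0$, with equality just before each component is started. It follows that
\begin{equation}\label{eq:inf}
-2J_n(t)\leq\inf_{s\leq t}X_n(s)\leq-2J_n(t)+2.
\end{equation}
As $N_n$ is non-decreasing, we obtain
\[
A_n(t)\leq2+\sup_{s\leq t}\big(X_n(t)-X_n(s)\big)\leq2+2\sup_{s\leq t}|Y_n(s)|.
\]
So $\sup_{t\leq T}A_n(t)=\OP(a_n)$. Since $a_nb_n/\ell_n\to1/\mu$, this gives $\Lambda_n(T)=\OP(1)$, and then $N_n(T)=\OP(1)$. Consequently $a_n^{-1}X_n\uto S$. The limit of $J_n$ now follows from \eqref{eq:inf}, that of $A_n$ from $A_n=X_n+2J_n$, and that of $\Lambda_n$ by integration.
\end{proof}

\section{Convergence of component sizes}\label{sec:size}

We first show that the components avoiding $[K]$ are negligible for large $K$. We then match the component of each fixed vertex with an excursion of $S$.

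\subsection{Tightness of the component sizes}

\begin{lemma}\label{lem:tail}
If $\kappa_K>0$, then
\[
\limsup_{n\to\infty}\,b_n^{-2}\,\E\sum_{\sC:\,\sC\cap[K]=\varnothing}|\sC|^2\leq\frac{\mu}{\kappa_K}.
\]
\end{lemma}

\begin{proof}
A \emph{$k$-chain} is a sequence of $k$ distinct vertices outside $[K]$, each with an ordered pair of distinct half-edges. Let $W_k$ be the number of $k$-chains, so that $W_0=1$ and $W_1=\sum_{i>K}d_i(d_i-1)$. Since $a_n^2/n=1/c_n$, Assumption~\ref{ass} gives
\[
\rho:=\frac{W_1}{\ell_n-5}=1-\frac{\kappa_K+o(1)}{c_n},
\]
and we take $n$ so large that $\rho<1$. Each vertex used in a chain rules out at least two of the $W_1$ choices for later entries. Hence, if $W_k>0$,
\[
W_k\leq\prod_{j=0}^{k-1}(W_1-2j)\leq\rho^k\prod_{j=0}^{k-1}(\ell_n-5-2j).
\]
Any $m$ given disjoint pairs of half-edges are all edges with probability $P_m=\prod_{j=0}^{m-1}(\ell_n-1-2j)^{-1}$. We set $P_m=0$ if $2m>\ell_n$. Thus
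\begin{equation}\label{eq:chain}
W_kP_{k+s}\leq\rho^kP_s\qquad\text{for }k\geq0\text{ and }s\in\{0,1,2\}.
\end{equation}

The sum in the lemma counts ordered pairs of vertices in a common component avoiding $[K]$. Two distinct such vertices are joined by a path with $k+1$ edges, for some $k\geq0$. This path is specified by its first and last half-edges and a $k$-chain. Since $nc_n=b_n^2$, the expectation is at most
\[
n+\ell_n^2\sum_{k\geq0}W_kP_{k+1}\leq n+\frac{\ell_n^2P_1}{1-\rho}=\Big(\frac{\mu}{\kappa_K}+o(1)\Big)b_n^2.\qedhere
\]
\end{proof}

\subsection{Sample path properties}
A \emph{plateau} is a maximal non-empty open interval on which $I$ is constant.

\begin{lemma}\label{lem:path}
Almost surely, the following hold.
\begin{enumerate}[\upshape(a)]
\item Every plateau is bounded, and $R$ is bounded away from zero on its compact subsets.
\item The plateaus are exactly the excursions.
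\item For each $i$, there is a unique excursion $\gamma(i)=(l,r)$ with $\xi_i\in[l,r)$. Every excursion is of this form, and there are infinitely many.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use the usual augmentation of the filtration generated by the processes $\ind{\xi_i\leq t}$. Fix $K$ with $\kappa_K\geq1$, and let
\[
U(t)=S(t)-\sum_{i\leq K}\theta_i\ind{\xi_i\leq t}=\sum_{i>K}\theta_i\big(\ind{\xi_i\leq t}-q_it\big)-\kappa_Kt.
\]
Each $\ind{\xi_i\leq t}-q_it$ is a supermartingale, and hence so is $U(t)+t$. For a bounded stopping time $\sigma$ and $x>0$, let
\[
H=\inf\{s\geq0:U(\sigma+s)<U(\sigma)-x\}.
\]
Since $U$ has no negative jumps, $U(\sigma+(H\wedge t))\geq U(\sigma)-x$. Optional stopping then gives $\E[H\wedge t]\leq x$ for all $t$, that is,
\begin{equation}\label{eq:descent}
\E[H]\leq x.
\end{equation}
Taking $\sigma=0$ shows that $\inf U=-\infty$. As $S-U$ is bounded, $I(t)\to-\infty$, so all plateaus are bounded.

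For the second claim, it suffices to show that for all rationals $0<u<v<w$ the event
\[
B=\Big\{I\text{ is constant on }[u,w]\text{ and }\inf_{[u,v]}R=0\Big\}
\]
is null. Let $0<h<w-v$, and take $x=h^2$ and $\sigma=v\wedge\inf\{t\geq u:R(t)<x\}$. On $B$ we have $R(\sigma)\leq x$, and so $S\geq I(\sigma)\geq S(\sigma)-x$ throughout $[\sigma,\sigma+h]$. Therefore either $H\geq h$, or one of $\xi_1,\dots,\xi_K$ lies in $(\sigma,\sigma+h]$. Optional stopping also gives $\PR(\sigma<\xi_i\leq\sigma+h)\leq q_ih$. By \eqref{eq:descent} and Markov's inequality,
\[
\PR(B)\leq h+(q_1+\dots+q_K)h,
\]
and we let $h\to0$.

(b) If $R(t-)>0$, then $S(t)\geq S(t-)>I(t)$, so $I$ is constant near $t$. Together with (a), this shows that $\{t:R(t-)>0\}$ is the union of the plateaus. A plateau $(l,r)$ thus has $R(l-)=R(r-)=0$ and $R>0$ inside, so it is an excursion. Conversely, an excursion lies in a plateau while its endpoints do not, so it equals that plateau.

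(c) We have $R(\xi_i)\geq\theta_i>0$. By right-continuity, $I$ is constant just to the right of $\xi_i$, which gives $\gamma(i)$. Since $q_i\to0$ and $\sum_iq_i=\infty$, the second Borel--Cantelli lemma shows that $\{\xi_i:i\geq1\}$ is dense in $[0,\infty)$. So every excursion contains some $\xi_i$, and finitely many bounded intervals cannot contain them all.
\end{proof}

\subsection{Finite-dimensional convergence}

\begin{proposition}\label{prop:hubs}
For all fixed $i$ and $j$,
\[
b_n^{-1}|\sC(i)|\pto|\gamma(i)|,\qquad\SP(\sC(i))\pto N(\gamma(i)),\qquad\ind{\sC(i)=\sC(j)}\pto\ind{\gamma(i)=\gamma(j)}.
\]
\end{proposition}

\begin{proof}
By passing to subsequences, we may assume that almost surely the limits in Proposition~\ref{prop:expl} hold locally uniformly, and $\xi_i^n=\xi_i$, $\xi_j^n=\xi_j$ for large $n$. Let $\gamma(i)=(l,r)$, and let $\sC(i)$ be explored during $[l_n,r_n]$. This interval contains $\xi_i$ for large $n$. We claim that $l_n\to l$ and $r_n\to r$.

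Take $0<\varepsilon<r-\xi_i$. By Lemma~\ref{lem:path}(a), and because $R$ is right-continuous with $R(\xi_i)>0$, the process $R$ is bounded away from zero on $[\xi_i\wedge(l+\varepsilon),\,r-\varepsilon]$. For large $n$, therefore, $A_n>0$ on this interval, which contains $\xi_i$. Hence $l_n\leq l+\varepsilon$ and $r_n\geq r-\varepsilon$.

On the other hand, $(l,r)$ is a plateau, so $I(r+\varepsilon)<I(\xi_i)$. For large $n$ this forces $J_n(r+\varepsilon)>J_n(\xi_i)$, and thus $r_n<r+\varepsilon$. In the same way, $I(l-\varepsilon)>I(\xi_i)$ gives $l_n\geq l-\varepsilon$ when $l>\varepsilon$. When $l\leq\varepsilon$, this bound is trivial. The claim follows.

The first two limits now follow from \eqref{eq:read} and Proposition~\ref{prop:expl}. For the second, note that $\Pi$ is independent of $S$, and so is almost surely continuous at $\Lambda(l)$ and $\Lambda(r)$. Finally, the exploration intervals of $\sC(i)$ and $\sC(j)$ eventually overlap if $\gamma(i)=\gamma(j)$, and eventually differ otherwise. This gives the third limit.
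\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Let $\bx_n=(b_n^{-1}|\sC_{(k)}|)_{k\geq1}$. Let $\bx_n^K$ be the ranked rescaled sizes of the distinct components among $\sC(1),\dots,\sC(K)$, and $\bx^K$ the ranked lengths of the distinct excursions among $\gamma(1),\dots,\gamma(K)$. By Proposition~\ref{prop:hubs}, $\bx_n^K\pto\bx^K$ for each $K$.

Suppose that $\kappa_K>0$ and $M>K$. Lemma~\ref{lem:tail} and Fatou's lemma give $\E[\|\bx^M\|_2^2-\|\bx^K\|_2^2]\leq\mu/\kappa_K$. Letting $M\to\infty$ and using Lemma~\ref{lem:path}(c), we get
\[
\E\sum_{\gamma\notin\{\gamma(1),\dots,\gamma(K)\}}|\gamma|^2\leq\frac{\mu}{\kappa_K}.
\]
In particular, the excursion lengths can be ranked into an element $\bx=(|\gamma_k|)_{k\geq1}$ of $\ell^2_\downarrow$. Decreasing rearrangement does not increase $\ell^2$ distances, so
\[
\limsup_{n\to\infty}\E\|\bx_n-\bx_n^K\|_2^2\leq\frac{\mu}{\kappa_K},\qquad\E\|\bx-\bx^K\|_2^2\leq\frac{\mu}{\kappa_K}.
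\]
Since $\kappa_K\to\infty$, we conclude that $\|\bx_n-\bx\|_2\pto0$.
\end{proof}

\section{Convergence in the \texorpdfstring{$\Uz$}{U0} topology}\label{sec:U}

Theorem~\ref{thm:surplus} requires two more facts. The first bounds the surplus of the components avoiding $[K]$. The second ensures that ranking by size keeps each surplus in the right place.

\begin{lemma}\label{lem:cycles}
If $\kappa_K>0$, then
\[
\limsup_{n\to\infty}\,b_n^{-1}\,\E\sum_{\sC:\,\sC\cap[K]=\varnothing}|\sC|\,\SP(\sC)\leq\frac{\|\boldsymbol\theta\|_3^3}{\mu\kappa_K^2}.
\]
\end{lemma}

\begin{lemma}\label{lem:ties}
Almost surely, no two excursions of $S$ have the same length.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:surplus}]
On the event $\{\gamma(i)=\gamma_k\}$, the quantity $b_n^{-1}|\sC(i)|$ tends to $|\gamma_k|$ in probability. By Lemma~\ref{lem:ties} and $\bx_n\pto\bx$, this limit is strictly larger than that of $b_n^{-1}|\sC_{(k+1)}|$. For $k>1$, it is also strictly smaller than that of $b_n^{-1}|\sC_{(k-1)}|$. Hence
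\begin{equation}\label{eq:rank}
\PR\big(\gamma(i)=\gamma_k,\ \sC(i)\neq\sC_{(k)}\big)\to0\qquad\text{for all }i\text{ and }k.
\end{equation}
Every $\gamma_k$ is some $\gamma(i)$, so Proposition~\ref{prop:hubs} gives $\SP(\sC_{(k)})\pto N(\gamma_k)$ for each $k$.

If $\sC(1),\dots,\sC(K)$ are among the $m$ largest components, then all components of rank above $m$ avoid $[K]$. By \eqref{eq:rank}, Lemma~\ref{lem:cycles} and Markov's inequality, for $\varepsilon>0$ and $\kappa_K>0$,
\begin{multline*}
\limsup_{n\to\infty}\PR\Big(b_n^{-1}\sum_{k>m}|\sC_{(k)}|\,\SP(\sC_{(k)})>\varepsilon\Big)\\
\leq\PR\big(\{\gamma(1),\dots,\gamma(K)\}\not\subset\{\gamma_1,\dots,\gamma_m\}\big)+\frac{\|\boldsymbol\theta\|_3^3}{\varepsilon\mu\kappa_K^2}.
\end{multline*}
The right side vanishes as $m\to\infty$ and then $K\to\infty$. By termwise convergence and Fatou's lemma, it also bounds $\PR\big(\sum_{k>m}|\gamma_k|N(\gamma_k)>\varepsilon\big)$. Hence $\bZ\in\Uz$ almost surely, and the second sum in $\dU(\bZ_n,\bZ)$ tends to zero in probability. Together with $\bx_n\pto\bx$, this proves that $\dU(\bZ_n,\bZ)\pto0$.
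\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cycles}]
We keep the notation from the proof of Lemma~\ref{lem:tail}, and count loops and pairs of parallel edges as cycles. The edges of $\sC$ outside a spanning tree close distinct cycles. So the sum is at most the number of pairs consisting of a vertex $v$ and a cycle in a common component avoiding $[K]$.

If $v$ lies on the cycle, then reading the cycle from $v$ gives a $k$-chain, which determines the pair and prescribes $k$ edges.

Otherwise, join $v$ to the cycle by a shortest path, ending at a vertex $u$. The path and the cycle are specified by one half-edge at $v$, an ordered triple of half-edges at $u$, a $k$-chain listing the other vertices, and the number of these that lie on the path. This number has $k+1$ possible values, and $k+2$ edges are prescribed.

By \eqref{eq:chain}, the expectation is therefore at most
\[
\sum_{k\geq1}W_kP_k+\ell_n\Big(\sum_id_i^3\Big)\sum_{k\geq0}(k+1)W_kP_{k+2}\leq\frac1{1-\rho}+\frac{\ell_nP_2\sum_id_i^3}{(1-\rho)^2}.
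\]
The first term is $O(c_n)=o(b_n)$. For the second, use $\ell_nP_2\sim1/(\mu n)$, $\sum_id_i^3\sim a_n^3\|\boldsymbol\theta\|_3^3$ and $a_n^3c_n^2/n=b_n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ties}]
Fix a rational $u>0$ and let $Q=\{i:\xi_i>u\}$. The variables $\theta_i\ind{\xi_i>u}$ are independent and uniformly bounded, and their means have infinite sum. So $\sum_{i\in Q}\theta_i=\infty$ almost surely. Condition on $(\xi_i\wedge u)_{i\geq1}$, which almost surely determines $Q$ and the path of $S$ on $[0,u]$. We claim that $S(t)$ then has no atoms, for any $t>u$.

The indicators $\ind{\xi_i\leq t}$, $i\in Q$, are independent, with means $\pi_i=1-\e^{-q_i(t-u)}$. Here $\pi_i\to0$ and $\sum_{i\in Q}\pi_i=\infty$. Whenever $\pi_i\leq1/2$, represent the indicator as a product $\eta_i\beta_i$ of independent Bernoulli variables with means $2\pi_i$ and $1/2$. Almost surely, infinitely many $\eta_i$ equal one. Given $(\eta_i)$, choose $m$ such indices so that each $\theta_i$ is more than twice the next. Their $2^m$ subset sums are distinct. Given everything except the corresponding $m$ fair coins $\beta_i$, the variable $S(t)$ is thus uniform on $2^m$ values. As $m$ is arbitrary, the claim follows.

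Now suppose that $u$ lies in an excursion $(l,r)$ that has the same length as an earlier one. Then $r$ belongs to a countable set determined by the path on $[0,u]$, and $S(r-)=I(u)$. For each $t>u$ in that set, $S(t-)=S(t)\neq I(u)$ with conditional probability one, by the claim. So this event is null. Every excursion contains a rational, which completes the proof.
\end{proof}

\section{Proof for simple graphs}\label{sec:simple}

We use the following formula \cite[Corollary 1.5]{J09}. For any degree sequences with $\ell_n\to\infty$ and $\max_id_i=o(\sqrt{\ell_n})$,
\begin{equation}\label{eq:janson}
\PR(\CM\text{ is simple})=\exp\big(-\nu_n/2-\nu_n^2/4\big)+o(1).
\end{equation}
In our setting $d_1=O(a_n)=o(\sqrt n)$ and $\nu_n\to1$, so this probability tends to $\e^{-3/4}$.

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Let $\mathcal{G}_n$ be the union of the components $\sC(i)$ with $i\leq\sqrt{a_n}$, together with the pairing of their half-edges. Define $\bZ_n'$ like $\bZ_n$, using only these components. By \eqref{eq:rank} and Lemma~\ref{lem:path}(c), for each fixed $m$ the $m$ largest components lie in $\mathcal{G}_n$ w.h.p. In that case $\bZ_n'$ and $\bZ_n$ share their first $m$ entries, and the other non-zero entries of $\bZ_n'$ are among the other entries of $\bZ_n$. The tail bounds of Sections~\ref{sec:size} and~\ref{sec:U} therefore give $\dU(\bZ_n,\bZ_n')\pto0$.

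The graph $\mathcal{G}_n$ has at most $\sqrt{a_n}\,|\sC_{(1)}|=\oP(n)$ vertices. By Assumption~\ref{ass}(ii), $D_n^2$ is uniformly integrable, so $\sum_{i\in\mathcal{G}_n}d_i^2=\oP(n)$. Given $\mathcal{G}_n$, the rest of the graph is a configuration model on the remaining vertices. It has $\ell_n-\oP(n)$ half-edges, and its value of $\nu_n$ is $1+\oP(1)$. By \eqref{eq:janson}, it is simple with conditional probability $\e^{-3/4}+\oP(1)$. Hence, for every bounded Lipschitz function $f$ on $\Uz$,
\begin{equation}\label{eq:split}
\E\big[f(\bZ_n)\ind{\CM\text{ is simple}}\big]=\e^{-3/4}\,\E\big[f(\bZ_n')\ind{\mathcal{G}_n\text{ is simple}}\big]+o(1).
\end{equation}
For $f=1$, the left side tends to $\e^{-3/4}$. This forces $\mathcal{G}_n$ to be simple w.h.p. For general $f$, the right side of \eqref{eq:split} then tends to $\e^{-3/4}\,\E[f(\bZ)]$. Dividing by the probability of simplicity gives the conditioned version of Theorem~\ref{thm:surplus}. Projecting onto the sizes gives that of Theorem~\ref{thm:size}.
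\end{proof}

\end{document}
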